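\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\LL}{\log\log}

\begin{document}

\title[Sharp limit theory for positive stationary processes]{Sharp mixing conditions in the limit theory of positive stationary processes with infinite mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positive, absolutely regular stationary process with infinite mean is shown to obey a one-sided law of the iterated logarithm, whatever its distribution and its rate of mixing. So do the ergodic sums of every pointwise dual ergodic transformation. For strongly mixing processes we determine the critical mixing rates for this law and for the stable limit theorem of Aaronson and Zweim\"uller.
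\end{abstract}
\maketitle

\subsection*{\sl Overview}
Aaronson and Zweim\"uller [AZ] obtained a \emph{stable limit theorem} (SLT) for positive $\vartheta_\mu$-mixing processes, and a \emph{one-sided law of the iterated logarithm} (LIL) for $\psi^*$-mixing ones. They assume that the renewal function $a(n)$ of the process is regularly varying, and that mixing is fast relative to $a(n)$. We prove
\begin{itemize}
\item the SLT under strong mixing with $\sum_{k\le n}\alpha(k)=o(a(n))$, and show that $o$ cannot be replaced by $O$;
\item the LIL for all absolutely regular processes, with no mixing rate and no regular variation;
\item the LIL under strong mixing with $\alpha(n)=O((\log n)^{-\kappa})$ for $\kappa\ge\frac12$, and give a counterexample for each $\kappa<\frac12$;
\item the LIL for all pointwise dual ergodic transformations, with no assumption on their return time processes.
\end{itemize}

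The proofs work directly with Laplace transforms of the partial sums. For the LIL we cut the process at stopping times at which the conditional law of the future is close to the stationary one. The ergodic theorem and Kac's formula show that such times are frequent enough, and this replaces a rate of mixing.

\section{Definitions and Preliminaries}

\subsection*{\sl Stationary processes}
Let $S$ be an invertible, ergodic, measure preserving transformation of a probability space $(\Omega,\mathcal A,P)$. Let $\vp:\Omega\to[1,\infty)$ have $\E\vp=\infty$, and put $\xi_k=\vp\circ S^k$. (The bound $\vp\ge1$ is harmless, since adding $1$ changes the partial sums by a factor $1+o(1)$ a.s.) For an interval $I$ of integers write $\xi(I)=\sum_{k\in I}\xi_k$, and set
$$\vp_n=\xi(0,n],\qquad a(t)=\sum_{k\ge1}P(\vp_k\le t),\qquad f_k(\la)=\E e^{-\la\vp_k}.$$

\subsection*{\sl Mixing}
Let $\mathcal P=\sigma(\xi_k:k\le0)$ and $\mathcal G_n=\sigma(\xi_k:k\ge n)$. The process is
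\begin{itemize}
\item \emph{strongly mixing} if $\alpha(n):=\sup_{A\in\mathcal P,B\in\mathcal G_n}|P(A\cap B)-P(A)P(B)|\to0$;
\item \emph{absolutely regular} if $\beta(n):=\E\beta_n\to0$, where $\beta_n(\om)$ is the total variation distance on $\mathcal G_n$ between $P(\cdot\,|\mathcal P)(\om)$ and $P$;
\item \emph{$\rho$-mixing} if the maximal correlation $\rho(n)$ between $\mathcal P$ and $\mathcal G_n$ tends to $0$.
\end{itemize}
We have $\alpha\le\beta$ and $\alpha\le\rho$; see [Br] for these notions. The coefficient $\vartheta_\mu(n)$ of [AZ], for a probability $\mu\sim P$, is the supremum of
$$|P(A\cap S^{-(n+k)}B)-P(A)P(B)|/\mu(B)$$
over $k\ge1$, $A\in\sigma(\xi_0,\dots,\xi_{k-1})$ and $B\in\mathcal G_0$. Summing over partitions gives $\beta(n+1)\le\vartheta_\mu(n)$. The $\psi^*$-mixing processes of [AZ] are reverse $\phi$-mixing, that is $\phi_-:=\vartheta_P\to0$. Hence they are both absolutely regular and $\rho$-mixing.

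Let $X$ be $\mathcal P$-measurable and $Y$ be $\mathcal G_n$-measurable. If both take values in $[0,1]$, then $|\mathrm{Cov}(X,Y)|\le\alpha(n)$. If they are bounded with values in a Euclidean space of any dimension, then
\begin{equation}\label{Groth}
|\E\langle X,Y\rangle-\langle\E X,\E Y\rangle|\le8\,\alpha(n)\,\|X\|_\infty\|Y\|_\infty .
\end{equation}
This is Grothendieck's inequality applied to the covariance form on $L^\infty\times L^\infty$, which has norm at most $4\alpha(n)$; compare [DP].

\subsection*{\sl Limit laws}
For $\ga\in(0,1]$ let $Z_\ga>0$ satisfy $\E e^{-tZ_\ga}=\exp(-t^\ga/\Gamma(1+\ga))$. Then $Z_\ga^{-\ga}$ has the normalized Mittag-Leffler law, so $Z_\ga$ is the limit variable of [AZ]. We write $\overset{\mathfrak d}\to$ for convergence in law under every probability $\ll P$. With $0^0=1$, put
$$K_\ga=\frac{\Gamma(1+\ga)}{\ga^\ga(1-\ga)^{1-\ga}}\quad(0\le\ga\le1),\qquad C_\ga=K_\ga^{-1/\ga}\quad(0<\ga\le1).$$

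We use Cram\'er's lower bound [DZ, Theorem 2.2.3] in the following form. Let $W,W_1,W_2,\dots$ be i.i.d.\ in $[0,\infty]$, with $\E e^{-sW}\ge e^{-x_0-x_1s}$ for all $s>0$. Then
\begin{equation}\label{Cramer}
\varliminf_{M\to\infty}\tfrac1M\log P(W_1+\dots+W_M<Mx)\ge-x_0\qquad(x>x_1).
\end{equation}
(Apply the theorem to $W$ conditioned to be finite.)

\subsection*{\sl Scales}
A nonincreasing function $u:(0,1]\to(0,\infty)$ with $u(0+)=\infty$ is a \emph{scale} for the process if
\begin{equation}\label{scale}
\sup_{k\ge0}\big|f_k(\la)-e^{-k/u(\la)}\big|\longrightarrow0\qquad(\la\downarrow0).
\end{equation}
Any two scales are asymptotically equivalent. Every strongly mixing process has the scale $u(\la)=\min\{k:f_k(\la)\le1/e\}$ (Lemma \ref{Lscale}). Define
\begin{equation}\label{astar}
a_*(t)=\inf_{0<\la\le1}(1+\la t)\,u(\la),\qquad H(t,\tau)=\tau\,a_*(t/\tau).
\end{equation}
The function $a_*$ is concave and increases to $\infty$; let $b_*$ be its inverse. The function $H$ increases in each variable and is homogeneous of degree one.

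\section{Results on stationary processes}

\begin{theorem}[{\bf Stable limit theorem}]\label{TSLT}
Suppose that the process is $\rho$-mixing, or that it is strongly mixing with
\begin{equation}\label{rate}
\sum_{k=1}^n\alpha(k)=o(a(n)).
\end{equation}
Then $\sum_{k\ge0}f_k(\la)$ is a scale. If $a$ is $\ga$-regularly varying with $\ga\in(0,1]$, and $b$ is asymptotically inverse to $a$, then
$$\vp_n/b(n)\ \overset{\mathfrak d}\longrightarrow\ Z_\ga .$$
\end{theorem}

\begin{rem}
{\bf a)} Theorem 2.1(a) of [AZ] assumes $n\vartheta_\mu(\delta a(n))=o(a(n))$ for all $\delta>0$. This implies \eqref{rate}, as one sees by splitting the sum at $\delta a(n)$. For $a(n)\asymp n^\ga$ with $\ga<1$, their condition reads $\vartheta_\mu(n)=o(n^{-(1-\ga)/\ga})$, whereas $\alpha(n)=o(n^{-(1-\ga)})$ suffices here. Under $\phi$-mixing in either direction of time, no rate is needed.

{\bf b)} Stable limits were derived from the marginal distribution in [D] and [S]. Criteria for strongly mixing sequences are given in [DJ] and [J], and Lemma \ref{Lscale} is in their spirit.
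\end{rem}

Our main result assumes nothing about the distribution of the process beyond $\E\vp=\infty$.

\begin{theorem}[{\bf One-sided law of the iterated logarithm}]\label{TLIL}
Suppose that
\begin{itemize}
\item[(i)] the process is absolutely regular, or
\item[(ii)] $\alpha(n)=O((\log n)^{-\kappa})$ for every $\kappa<\frac12$.
\end{itemize}
Let $\tau(n)\uparrow\infty$ with $\tau(n)=o(n)$, and put $\Theta_n=\frac{\tau(n)}n\,a_*\big(\frac{\vp_n}{\tau(n)}\big)$. Then

\smallskip\noindent{\bf(a)} $\varliminf\Theta_n\ge1$ a.s.\ if $\sum_n\frac1ne^{-r\tau(n)}<\infty$ for all $r>1$;

\smallskip\noindent{\bf(b)} $\varliminf\Theta_n\le1$ a.s.\ if $\sum_n\frac1ne^{-r\tau(n)}=\infty$ for all $r<1$.

\smallskip\noindent In particular,
$$\varliminf_{n\to\infty}\frac{\LL n}{n}\ a_*\Big(\frac{\vp_n}{\LL n}\Big)=1\quad\text{a.s.}$$
\end{theorem}

\begin{cor}[{\bf The SLT implies the LIL}]\label{Cor}
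Assume {\rm(i)} or {\rm(ii)}, and let $\vp_n/b(n)\to Z_\ga$ in law, where $\ga\in(0,1]$ and $b$ is $\frac1\ga$-regularly varying. Then $\varliminf\vp_n/(\tau(n)b(n/\tau(n)))$ is a.s.\ at least $C_\ga$ in case {\rm(a)}, and at most $C_\ga$ in case {\rm(b)}. In particular,
\begin{equation}\label{LILb}
\varliminf_{n\to\infty}\frac{\vp_n}{b(n/\LL n)\LL n}=C_\ga\quad\text{a.s.}
\end{equation}
\end{cor}

\begin{rem}
{\bf a)} For $\ga<1$, Theorem 2.3 of [AZ] gives these conclusions when $\psi^*(1)<\infty$ and $n\phi_-(\delta a(a(n)))=o(a(n))$. For $\ga=1$, Theorem 2.1(b) of [AZ] gives \eqref{LILb} under the rate in Remark 1 and the condition $b(n/\LL n)\LL n\sim b(n)$. Theorem \ref{TSLT} and Corollary \ref{Cor} contain both, leaving aside the trivial cases in which $\tau(n)$ or $n/\tau(n)$ is bounded.

{\bf b)} The i.i.d.\ case goes back to [FP] and [W], and the $\psi$-mixing case to [AD1] and [AD2]. The function $a_*$ comes from Chernoff's bound, whose logarithmic accuracy for positive i.i.d.\ sums is studied in [JP].

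{\bf c)} The weakly mixing RU interval maps of [AZ, \S7] are exponentially $\vartheta_\mu$-mixing [AN]. Thus \eqref{LILb} now accompanies every stable limit theorem proved there.
\end{rem}

Neither \eqref{rate} nor (ii) can be relaxed.

\begin{theorem}[{\bf Sharpness}]\label{Tsharp}
Let $\ga\in(0,1)$. In each of the following cases there is an $\mathbb N$-valued stationary process with $a(n)\sim cn^\ga$, $c>0$, and the stated properties.

\smallskip\noindent{\bf(a)} $\sum_{k\le n}\beta(k)=O(a(n))$, but $\vp_n/n^p\to\infty$ in probability for every $p$.

\smallskip\noindent{\bf(b)} For a given $\kappa\in(0,\frac12)$, $\alpha(n)\le\rho(n)=O((\log n)^{-\kappa})$. Hence the SLT holds, but the lower limit in \eqref{LILb} is a.s.\ smaller than $C_\ga$.
\end{theorem}

\subsection*{\sl Inversion: infinite measure preserving transformations}
Let $T$ be a conservative, ergodic, measure preserving transformation of a standard $\sigma$-finite space $(X,\mathcal B,m)$ with $m(X)=\infty$, and let $\widehat T$ be its transfer operator. Recall from [A] that $T$ is \emph{pointwise dual ergodic} if, for some nondecreasing \emph{return sequence} $(a_n)$,
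$$\frac1{a_n}\sum_{k<n}\widehat T^kF\to\int F\,dm\quad\text{a.e.\ for all }F\in L^1_+(m).$$

\begin{theorem}[{\bf LIL for pointwise dual ergodic transformations}]\label{Tpde}
Let $T$ be pointwise dual ergodic. Define $a_*$ and $H$ by \eqref{astar}, using $u(\la)=\sum_{n\ge0}e^{-\la n}(a_{n+1}-a_n)$ with $a_0=0$. Put $A(t)=H(t,\LL a_*(t))$. Then
$$\varlimsup_{n\to\infty}\frac1{A(n)}\sum_{k<n}F\circ T^k=\int F\,dm\quad\text{a.e.\ for all }F\in L^1_+(m).$$
If $(a_n)$ is $\ga$-regularly varying, $\ga\in[0,1]$, then $A(n)\sim K_\ga\,a_{[n/\LL a_n]}\LL a_n$.
\end{theorem}

\begin{rem}
In [AD2] this equality is obtained under regular variation, for transformations having a Darling--Kac set whose return time process satisfies a mixing condition. For Harris recurrent Markov chains, Chen [C] found the exact order of growth in general, and the constant under regular variation.
\end{rem}

\section{Scales and the stable limit theorem}

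\begin{lem}[{\bf Existence of a scale}]\label{Lscale}
If $\alpha(n)\to0$, then $u(\la)=\min\{k:f_k(\la)\le1/e\}$ is a scale.
\end{lem}

\begin{proof}
Since $f_k(\la)\le e^{-\la k}$, and $f_k(\la)\uparrow1$ as $\la\downarrow0$, the function $u$ is finite, nonincreasing and unbounded. Both $f_{k+l}$ and $\E e^{-\la\xi(0,k]-\la\xi(k+p,k+p+l]}$ lie between $f_{k+p+l}$ and $f_{k+p+l}+1-f_p$. Hence
$$|f_{k+l}-f_kf_l|\le\alpha(p)+1-f_p .$$
Letting $\la\downarrow0$ and then $p\to\infty$ gives $\sup_{k,l}|f_{k+l}-f_kf_l|\to0$. Also $0\le f_k-f_{k+1}\le1-f_1\to0$. It follows that $f_u\to e^{-1}$, and then that $f_{\lfloor su\rfloor}\to e^{-s}$ for rational $s>0$. Monotonicity in $k$ gives \eqref{scale}.
\end{proof}

\subsection*{Proof of Theorem \ref{TSLT}}
Let $u$ be a scale, and let $U(\la)=\sum_{k\ge0}f_k(\la)=1+\int e^{-\la t}\,da(t)$. Split $(0,3k]$ into three equal blocks and use $\xi(k,2k]\ge k$. This gives
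$$f_{3k}\le f_k^2+\min\big(e^{-\la k}\alpha(k),\ \rho(k)f_k\big).$$
Under \eqref{rate} we have
$$\sum_ke^{-\la k}\alpha(k)=(1-e^{-\la})\sum_ne^{-\la n}\sum_{k\le n}\alpha(k)=o(U(\la)),$$
because $U(\la)\ge(1-e^{-\la})\sum_ne^{-\la n}a(n)\to\infty$. Fix $s>0$ and put $N=\lceil su(\la)\rceil$, so that $f_N\to e^{-s}$. Under either hypothesis,
$$\sum_{k\ge3N}f_k\le3\sum_{k\ge N}f_{3k}\le(3e^{-s}+o(1))\,U .$$
On the other hand, $\sum_{k<3N}f_k\sim(1-e^{-3s})u$ by \eqref{scale}. Since $s$ is arbitrary, $U\sim u$, so $U$ is a scale.

If $a$ is $\ga$-regularly varying, Karamata's theorem [BGT, Theorem 1.7.1] gives $U(\la)\sim\Gamma(1+\ga)a(1/\la)$. Then \eqref{scale} yields $f_n(t/b(n))\to\E e^{-tZ_\ga}$. By Eagleson's theorem [E], convergence in law of normalized ergodic sums passes to every probability $\ll P$. \qed

\begin{lem}[{\bf The function $a_*$}]\label{Lastar}
Let $u$ be a scale. For every $\ep>0$ there is a compact set $\Sigma\subset(0,\infty)$ such that
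$$\inf_{s\in\Sigma}(1+s)u(s/t)\le(1+\ep)a_*(t)\quad\text{for large }t.$$
Consequently, if $u(\la)\sim\Gamma(1+\ga)\tilde a(1/\la)$ with $\tilde a$ regularly varying of index $\ga\in[0,1]$, then $a_*\sim K_\ga\tilde a$.
\end{lem}

\begin{proof}
As $\vp_k/k\to\infty$ a.s., we have $f_{\lceil\delta/\la\rceil}(\la)\to0$ for each $\delta>0$, so $\la u(\la)\to0$. Thus $a_*(t)\le2u(1/t)=o(t)$, and near-minimizers $\la$ in \eqref{astar} tend to $0$ as $t\to\infty$.

We claim that there is $v_0$ with
\begin{equation}\label{mono}
u(\mu/v)\le(1+\ep)\,v\,u(\mu)\qquad\text{for all }v\ge v_0\text{ and all small }\mu .
\end{equation}
Take a small $\delta>0$, then $M$ with $e^{-\delta M}<\delta^2$, and put $k=\lceil Mu(\mu)\rceil$. For small $\mu$,
$$P\big(\mu\vp_k\le(1-\delta)M\big)\le e^{(1-\delta)M}f_k(\mu)\le\delta^2.$$
Let $\la=\mu/v$, $N=\lceil u(\la)\rceil$ and $l=\lfloor N/k\rfloor$. By Markov's inequality, with probability at least $1-\delta$, all but at most $\delta l$ of the first $l$ blocks of length $k$ have sum greater than $(1-\delta)M/\mu$. Therefore
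$$e^{-1}-\delta\le f_N(\la)\le\delta+\exp\big(-(1-\delta)^2lM/v\big).$$
So $lM\le(1+O(\delta))v$, and $u(\la)\le(l+1)k\le(1+O(\delta))(v+M)u(\mu)$. This proves \eqref{mono}.

Now let $\la=s/t$ be a near-minimizer. If $s<\ep$, replace $s$ by $\ep$. If $s>v_0/\ep$, replace $s$ by $1/\ep$ and use \eqref{mono} with $v=\ep s$. Either change increases $(1+s)u(s/t)$ by a factor of at most $(1+\ep)^2$, which proves the first assertion. The second follows from the uniform convergence theorem for regularly varying functions, since $\inf_s(1+s)s^{-\ga}=\ga^{-\ga}(1-\ga)^{\ga-1}$.
\end{proof}

\subsection*{Proof of Corollary \ref{Cor}, given Theorem \ref{TLIL}}
Let $\tilde a$ be asymptotically inverse to $b$. Since $f_n(1/b(n))\to e^{-1/\Gamma(1+\ga)}$, we have $u(1/b(n))\sim\Gamma(1+\ga)n$. By monotonicity $u(\la)\sim\Gamma(1+\ga)\tilde a(1/\la)$, so $a_*\sim K_\ga\tilde a$. Hence
\[\varliminf\Theta_n=K_\ga\Big(\varliminf\frac{\vp_n}{\tau(n)b(n/\tau(n))}\Big)^{\ga}.\qed\]

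\section{The one-sided law of the iterated logarithm}

\subsection*{\sl Conditional scales}
Let $\F_0$ be a $\sigma$-algebra such that $\xi_0$ is $\F_0$-measurable and $\F_n=S^{-n}\F_0$ increases with $n$. Let $P_\om$ be the conditional law of $(\xi_k)_{k\ge1}$ given $\F_0$. For a finite stopping time $\sigma$, the conditional law of $(\xi_{\sigma+k})_{k\ge1}$ given $\F_\sigma$ is then $P_{S^\sigma\om}$. Call $u$ a \emph{conditional scale} if it is a scale and
\begin{equation}\label{Q}
\sup_{k\ge0}\big|\E_\om e^{-\la\vp_k}-e^{-k/u(\la)}\big|\longrightarrow0\quad\text{a.s.\ as }\la\downarrow0 .
\end{equation}
By Egorov's theorem, this convergence is uniform on sets in $\F_0$ of probability close to $1$.

\begin{theorem}[{\bf LIL from a conditional scale}]\label{TQ}
The conclusions of Theorem \ref{TLIL} hold for every process which has a conditional scale.
\end{theorem}

\subsection*{Proof of Theorem \ref{TLIL} under (i)}
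Take $\F_0=\mathcal P$. The functions $\beta_p$ decrease with $p$ and their means tend to $0$, so $\beta_p\to0$ a.s. Omitting the first $p$ summands gives, for all $k$,
$$|\E_\om e^{-\la\vp_k}-f_k(\la)|\le\beta_p(\om)+\E_\om(1-e^{-\la\vp_p})+1-f_p(\la).$$
Let $\la\downarrow0$ and then $p\to\infty$. The scale of Lemma \ref{Lscale} is thus conditional, and Theorem \ref{TQ} applies. \qed

\medskip
The three lemmas and two reductions below use only the existence of a scale. They will be needed again in \S5.

\subsection*{\sl Moving intervals}
For a finite interval $I$ put $\Theta(I)=H(\xi(I),\tau(|I|))/|I|$. Then $\Theta_n=\Theta(0,n]$, and
\begin{equation}\label{sub}
\Theta(I)\ge\frac{|I'|}{|I|}\,\Theta(I')\qquad(I'\subset I).
\end{equation}
We also record a consequence of the ergodic theorem. If $P(E)>0$, then a.s.
\begin{equation}\label{gaps}
\text{the longest run of times $s\in[-n,n]$ with $S^s\om\notin E$ has length $o(n)$.}
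\end{equation}

\begin{lem}[{\bf Moving intervals}]\label{Lmove}
The lower limit $\varliminf\Theta_n$ is a.s.\ equal to a constant $\theta\in[0,\infty]$. Almost surely, $\varliminf\Theta(I_j)\ge\theta$ for every sequence of intervals with $|I_j|\to\infty$ and $I_j\subset[-3|I_j|,3|I_j|]$. The reversed process $(\xi_{-k})$ has the same constant $\theta$.
\end{lem}

\begin{proof}
Let $\theta$ be the essential supremum of $\varliminf\Theta_n$, and let $c<\theta$. For some $N$, the set $E=[\Theta_n>c\ \forall n\ge N]$ has positive probability. By \eqref{gaps}, $I_j$ contains an interval $I_j'=(s_j,s_j']$ with $S^{s_j}\om\in E$ and $|I'_j|\sim|I_j|$. So \eqref{sub} gives $\varliminf\Theta(I_j)\ge c$. The choice $I_j=(0,j]$ proves constancy. The choice $I_j=[-j,0)$, together with symmetry, proves the last assertion.
\end{proof}

\subsection*{\sl Small sums are rare}
Given $G\in\F_0$, call a time $s$ \emph{good} if $S^s\om\in G$, and \emph{bad} otherwise.

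\begin{lem}[{\bf Upper estimate}]\label{Lup}
Let $L\in\mathbb N$, $\la>0$ and $0<\delta<\frac12$. Suppose that $P(G)>0$ and $\E_\om e^{-\la\vp_L}\le e^{-(1-\delta)}$ on $G$. Put
$$g(I)=(1-2\delta)|I|/L-\la\,\xi(I).$$
For $I=(p,p+n]$, let $B(I)$ be the event that more than $\delta n$ times in $[p,p+n)$ are bad. Then $P([g(I)\ge y]\setminus B(I))\le e^{1-y}$ for all $y$.
\end{lem}

\begin{proof}
We may take $p=0$. Let $\sigma_1$ be the first good time $\ge0$, and $\sigma_{i+1}$ the first good time $\ge\sigma_i+L$. Put $k=\lfloor(1-\delta)n/L\rfloor$ and $X=\sum_{i\le k}\xi(\sigma_i,\sigma_i+L]$. Successive conditioning gives
$$\E e^{-\la X}\le e^{-(1-\delta)k}\le e^{1-(1-2\delta)n/L}.$$
Every time in $[0,\sigma_k+L)$ which lies outside the $k$ blocks $[\sigma_i,\sigma_i+L)$ is bad. So, off $B(I)$, we have $\sigma_k+L\le n$ and hence $X\le\xi(I)$. Markov's inequality finishes the proof.
\end{proof}

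\noindent\emph{Reduction of} (a).
If $\sum\frac1ne^{-r\tau(n)}<\infty$, then $e^{-r\tau(n)}\log n$ is bounded. So in case (a) we have $\varliminf\tau(n)/\LL n\ge1$. By the monotonicity and homogeneity of $H$, we may assume that $\tau(n)=\LL n$.

Fix $c\in(0,1)$, $q>1$, and $\delta>0$ so small that $\eta:=1-2\delta-(1+\delta)c>0$. For $n=n_j=\lfloor q^j\rfloor$ put $\tau=\tau(n)$ and $h=b_*(cn/\tau)$. By Lemma \ref{Lastar}, for large $j$ we can choose $\la=\la_j\asymp1/h$ so that $L=L_j=\lceil u(\la)\rceil$ satisfies
$$cn/\tau\le(1+\la h)L\le(1+\delta)cn/\tau .$$
Thus $\la_j\to0$ and $\tau\le n/L=O(\tau)$. Let $g_j$ be the function $g$ of Lemma \ref{Lup} for these parameters. If $\Theta_n<c$, then $\vp_n<\tau h$, and so
\begin{equation}\label{gain}
g_j(0,n]\ge\tau+\eta\,n/L\quad\big(\ge(1+\eta)\tau\big).
\end{equation}
Suppose that, a.s., \eqref{gain} holds for only finitely many $j$. Then \eqref{sub} gives $\theta\ge c/q$, and (a) follows on letting $c,q\to1$.

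\subsection*{\sl Small sums do occur}
Fix $c>1$, $r\in(1/c,1)$ and $\delta\in(0,\frac16)$. For large $n$ write
$$\tau=\tau(n),\qquad\ell=n/\tau,\qquad h=b_*(c\ell),\qquad w=\lfloor\delta\ell\rfloor .$$
Let $A_n$ be the event that some interval $I\subset(n,2n]$ has $|I|\ge(1-2\delta)n$ and $\xi(I)\le\tau h$. Given $G_n\in\F_0$, let $D_n$ be the event that $[n,2n]$ contains $w$ consecutive times which are bad for $G_n$. Both events belong to $\F_{2n}$.

\begin{lem}[{\bf Lower estimate}]\label{Llow}
Let $n\to\infty$ through some set of integers. Suppose that $P(G_n)>0$ and that, for all $s,M\in\mathbb N$,
\begin{equation}\label{Gn}
\sup_{\om\in G_n}\big|\E_\om e^{-s\vp_{\lceil M\ell\rceil}/h}-e^{-M\ell/u(s/h)}\big|\longrightarrow0 .
\end{equation}
Then $P(A_n\cup D_n\,|\,\F_n)\ge e^{-r\tau(n)}$ a.s.\ for large $n$.
\end{lem}

\begin{proof}
We first show that for large $n$ there is an integer $1\le M\le\sqrt\tau$ with
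\begin{equation}\label{ball}
P_\om(\vp_{\lceil M\ell\rceil}\le Mh)\ge e^{-rM}\qquad\text{for all }\om\in G_n .
\end{equation}
Suppose that this fails along a subsequence. We may assume that along it $\vp_{\lceil\ell\rceil}/h$ converges in law under $P$ to some $W\in[0,\infty]$. Since $(1+s)u(s/h)\ge a_*(h)=c\ell$, \eqref{scale} gives
$$\E e^{-sW}=\lim e^{-\ell/u(s/h)}\ge e^{-(1+s)/c}\qquad(s>0).$$
By \eqref{Cramer} there is $M$ with $P(W_1+\dots+W_M<M)>e^{-rM}$. For any points $\om_n\in G_n$, \eqref{Gn} shows that the moments of $\exp(-\vp_{\lceil M\ell\rceil}/h)$ under $P_{\om_n}$ converge to those of $\exp(-W_1-\dots-W_M)$. So the laws converge, and \eqref{ball} holds with this $M$ far along the subsequence. This is a contradiction.

Now put $L=\lceil M\ell\rceil=o(n)$ and $k=\lfloor(n-w)/L\rfloor\le\tau/M$. Let $\sigma_0$ be the first good time $\ge n$, and $\sigma_{i+1}$ the first good time $>\sigma_i+L-w$. The variable
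$$Y_i=\xi\big(\sigma_i,\ \min(\sigma_{i+1},\sigma_i+L)\big]$$
is $\F_{\sigma_{i+1}}$-measurable and is at most $\xi(\sigma_i,\sigma_i+L]$. By \eqref{ball} and successive conditioning,
$$P(Y_i\le Mh\text{ for }0\le i<k\,|\,\F_n)\ge e^{-rMk}\ge e^{-r\tau}.$$
Suppose that this event occurs and $D_n$ does not. Then $\sigma_0<n+w$, and inductively $\sigma_{i+1}\le\sigma_i+L\le2n$ for $i<k$. So $I=(\sigma_0,\sigma_k]\subset(n,2n]$ has $\xi(I)=\sum_{i<k}Y_i\le\tau h$. For large $n$, also
$$|I|\ge k(L-w)\ge(1-\delta)(n-w-L)\ge(1-2\delta)n.$$
Hence $A_n$ occurs.
\end{proof}

\noindent\emph{Reduction of} (b).
In case (b) we have $\varliminf\tau(n)/\LL n\le1$. Fix $r'$ with $r<r'<\min(1,2r)$. There is an infinite set $\mathcal J$ of integers $J$ with $r\tau(4^J)\le r'\log J$. We consider $n=2^j$ with $j\in[J,2J)$ and $J\in\mathcal J$; for these, $\tau(n)\le2\log J$. It suffices to find sets $G_n$ as in Lemma \ref{Llow} such that, for every $\ep>0$,
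\begin{equation}\label{fewD}
P\big(\#\{j\in[J,2J):D_{2^j}\text{ occurs}\}>J^\ep\big)\to0\qquad(J\to\infty\text{ in }\mathcal J).
\end{equation}
Indeed, by Lemma \ref{Llow} the number of $j\in[J,2J)$ for which $A_{2^j}\cup D_{2^j}$ occurs stochastically dominates a binomial variable with parameters $J$ and $J^{-r'}$. So it exceeds $\frac12J^{1-r'}$ with probability tending to $1$. With \eqref{fewD}, this shows that a.s.\ infinitely many $A_n$ occur. The interval in $A_n$ satisfies
$$\Theta(I)\le\frac{H(\tau h,\tau)}{(1-2\delta)n}=\frac c{1-2\delta}.$$
Lemma \ref{Lmove} gives $\theta\le c/(1-2\delta)$, and (b) follows on letting $c\downarrow1$ and $\delta\downarrow0$.

\subsection*{Proof of Theorem \ref{TQ}}
Let $G\in\F_0$ be a set with $P(G)>1-\delta$ on which \eqref{Q} is uniform.

(a) For large $j$, Lemma \ref{Lup} applies to $G$, $\la_j$ and $L_j$. By the ergodic theorem, only finitely many of the events $B(0,n_j]$ occur. Since $\sum_je^{-(1+\eta)\LL n_j}<\infty$, the Borel--Cantelli lemma shows that \eqref{gain} holds only finitely often.

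(b) Take $G_n=G$, so that \eqref{Gn} holds. Let $R$ be the first return time to $G$. Kac's formula gives $\int_GR\,dP=1$. With probability tending to $1$ there is a good time in $[0,2^J)$. In that case $D_{2^j}$ forces a good time $s\in[0,2^{j+1})$ with $R(S^s\om)>\delta2^j/(2\log J)$. The expected number of $j$ for which such a time exists is at most
$$\sum_j2^{j+1}P\Big(G\cap\Big[R>\frac{\delta2^j}{2\log J}\Big]\Big)\le\frac{8\log J}\delta\int_GR\,dP=\frac{8\log J}{\delta}.$$
This proves \eqref{fewD}. \qed

\section{Strong mixing at the critical rate}

In this section we assume (ii), take $\F_0=\mathcal P$, and write $d(\la,k)=\E_\om e^{-\la\vp_k}-f_k(\la)$. The good sets will now depend on $j$, so we need to count the indices at which they are often missed.

\begin{lem}[{\bf Few exceptional indices}]\label{Lcount}
Fix $q>1$ and $\ep\in(0,1)$, and put $\Lambda=(\log J)^3$. For $j\in[J,2J)$ let $G^j\in\F_0$ be a set whose complement is covered by at most $\Lambda$ sets of the form $[|d(\la,k)|>1/\Lambda]$ with $k\ge q^{J/2}$. Call $j$ \emph{exceptional} if more than $q^j/\Lambda$ times in $[0,2q^j]$ are bad for $G^j$. Then, as $J\to\infty$,
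$$\max_jP(\Omega\setminus G^j)\le J^{-1/2+o(1)},\qquad P(\#\{\text{exceptional }j\}>J^{2\ep})=O(J^{-\ep/3}).$$
\end{lem}

\begin{proof}
Put $p=\lfloor q^{J/4}\rfloor$, so that $\alpha(p)\le J^{-1/2+o(1)}$. We claim that, for any $\la_1,\dots,\la_N>0$ and $k_1,\dots,k_N\ge p^2$,
\begin{equation}\label{vec}
\E\Big(\sum_{i\le N}d(\la_i,k_i)^2\Big)^{1/2}\le8\sqrt N\alpha(p)+2N/p .
\end{equation}
The differences $f_k-f_{k+1}=\E[(1-e^{-\la\xi_0})e^{-\la\vp_k}]$ decrease with $k$, so $f_{k-p}-f_k\le p/k$. Hence $Y_i=e^{-\la_i\xi(p,k_i]}$ is within $1/p$ of $e^{-\la_i\vp_{k_i}}$ in $L^1$. Let $Y=(Y_i)_{i\le N}$ and $V=\E(Y|\F_0)-\E Y$. Applying \eqref{Groth} with $X=V/|V|$ (and $X=0$ where $V=0$) gives $\E|V|\le8\sqrt N\alpha(p)$. This proves \eqref{vec}.

The case $N=1$ yields the first assertion. For the second, let $Z(\om)=\#\{j:\om\notin G^j\}$. By \eqref{vec} with $N\le J\Lambda$ we have $\E\sqrt Z\le J^{o(1)}$. So $\mathcal E=[Z>J^\ep]$ has probability at most $J^{-\ep/2+o(1)}$.

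By the maximal ergodic inequality, outside a set of probability $6\Lambda P(\mathcal E)$ the orbit visits $\mathcal E$ at most $q^j/(2\Lambda)$ times during $[0,2q^j]$, for every $j$. An exceptional $j$ then requires more than $q^j/(2\Lambda)$ visits to the complement of $G^j\cup\mathcal E$. The expected number of such $j$ is at most
$$6\Lambda\sum_jP\big(\Omega\setminus(G^j\cup\mathcal E)\big)=6\Lambda\,\E(Z1_{\Omega\setminus\mathcal E})\le6\Lambda J^\ep.$$
Now apply Markov's inequality.
\end{proof}

\subsection*{Proof of Theorem \ref{TLIL} under (ii)}
(b) In the notation of Lemma \ref{Llow}, put
$$G_n=\big[\,|d(s/h,\lceil M\ell\rceil)|\le1/\LL n\ \text{ for all positive integers }s,M\le\LL n\,\big].$$
These sets satisfy \eqref{Gn}, by \eqref{scale}. Lemma \ref{Lcount} applies with $q=2$ and $G^j=G_{2^j}$. Since $w>2^j/\Lambda$, the event $D_{2^j}$ makes $j$ exceptional. So \eqref{fewD} holds.

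\smallskip
(a) We use the notation leading to \eqref{gain}. The plan is to show that the past and the future cannot both contribute more than half of $\tau$ to $g_j$.

Let $G^j=[\E_\om e^{-\la_j\vp_{L_j}}\le e^{-(1-\delta)}]$. Since $f_{L_j}(\la_j)\to e^{-1}$ and $L_j\asymp n_j/\tau(n_j)$, these sets satisfy the hypotheses of Lemmas \ref{Lup} and \ref{Lcount} for large $j$. Put
$$y=\tfrac12+\tfrac\eta4,\qquad\ep=\tfrac\eta{16},\qquad p_j=\lfloor q^{j/4}\rfloor .$$
Fix an integer $M>12/\eta$, and let $\mathcal K_j=\{\lfloor in_j/M\rfloor:1\le i\le M\}$. Let $X_j$ and $Y_j$ be the indicators of the events
$$\max_{k\in\mathcal K_j}g_j(-k,0]\ge y\tau(n_j)\qquad\text{and}\qquad\max_{k\in\mathcal K_j}g_j(p_j,p_j+k]\ge y\tau(n_j).$$

For $j\in[J,2J)$ we have $\tau(n_j)=\log J+O(1)$. By Lemma \ref{Lup}, the event $[Y_j=1]$ is covered by a set of probability $O(J^{-y})$ and the $M$ events $B(p_j,p_j+k]$. Each of the latter has probability at most $P(\Omega\setminus G^j)/\delta$, and each makes $j$ exceptional. Since $2\ep<1-y$, Lemma \ref{Lcount} and Markov's inequality give
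$$\max_j\E Y_j\le J^{-1/2+o(1)},\qquad P\Big(\sum_{J\le j<2J}Y_j>J^{1-y+\ep}\Big)=O(J^{-\ep/3}).$$
The reversed process has the same $\alpha(n)$ and the same $f_k$, so the same bounds hold for the $X_j$.

Let $\tilde X$ be the vector $(X_j)_{J\le j<2J}$ if its sum is at most $J^{1-y+\ep}$, and $0$ otherwise. Define $\tilde Y$ in the same way. By \eqref{Groth},
$$\E\langle\tilde X,\tilde Y\rangle\le\big(\max_j\E Y_j+8\alpha(p_J)\big)J^{1-y+\ep}\le J^{-3\ep+o(1)}.$$
Thus the probability that $X_jY_j=1$ for some $j\in[J,2J)$ is $O(J^{-\ep/3})$. This is summable over $J=2^i$. Hence, for some $j_0$, the set $E=[X_jY_j=0\ \forall j\ge j_0]$ has positive probability.

Now take $\om$ satisfying \eqref{gaps} for this $E$, and suppose that \eqref{gain} holds for some large $j$. The set function $g_j$ is additive, and each point contributes at most $1/L$ to it. Let $s$ be the first positive time with $S^s\om\in E$ and
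$$g_j(0,s]\ge\tau/2+\eta n/(3L).$$
By \eqref{gaps}, $s\le n$, and $g_j(0,s]$ exceeds this level by only $o(n/L)$. So $g_j(s,n]$ is above the same level.

Delete at most $n/M+p_j+1$ points from each of $(0,s]$ and $(s,n]$, to obtain intervals $(s-k,s]$ and $(s+p_j,s+p_j+k']$ with $k,k'\in\mathcal K_j$. On both of these, $g_j\ge\tau/2+\eta n/(4L)\ge y\tau$. So $X_jY_j=1$ at the point $S^s\om\in E$, a contradiction. Therefore \eqref{gain} holds only finitely often. \qed

\section{Pointwise dual ergodic transformations}

We show that the return time process of a suitable set, read backwards, has a conditional scale. The moment computation is that of Darling--Kac theory [A, \S\S3.6--3.7], with Egorov's theorem used as in [AZ, \S4].

\subsection*{Proof of Theorem \ref{Tpde}}
Take $B$ with $0<m(B)<\infty$. By Egorov's theorem there is $\Omega\subset B$ of positive measure on which
$$\sum_{k<n}\widehat T^k1_\Omega\le\sum_{k<n}\widehat T^k1_B\le Ca_n\quad\text{for all }n.$$
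Rescaling $m$ and $(a_n)$ does not affect the assertion, so assume $m(\Omega)=1$. Let $S$ be the induced map on $\Omega$, let $P=m|_\Omega$, and let $\vp$ be the return time. Then $\E\vp=m(X)=\infty$. For $F\ge0$ supported on $\Omega$, put
$$Q_\la F=\widehat S(e^{-\la\vp}F),\qquad V_\la F=\sum_{k\ge0}Q_\la^kF=1_\Omega\sum_{n\ge0}e^{-\la n}\widehat T^nF .$$
The last identity follows by duality. All functions of $\la$ below are power series in $e^{-\la}$, so null sets can be chosen independently of $\la$. Abel summation gives $V_\la1\le Cu(\la)$ on $\Omega$, and $V_\la F/u(\la)\to\E F$ a.e.\ as $\la\downarrow0$.

We claim that $V_\la^p1/u^p\to1$ a.e.\ for every $p\ge1$. Suppose this holds for $p$, and choose $E\subset\Omega$ with $P(E)>1-\ep$ on which the convergence is uniform. For small $\la$,
$$(1-\ep)1_E\le V_\la^p1/u^p\le1+\ep+C^p1_{\Omega\setminus E}.$$
Apply $V_\la/u$, let $\la\downarrow0$, and then let $\ep\downarrow0$. This proves the claim for $p+1$.

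Now $V_\la^{p+1}1=\sum_k\binom{k+p}pQ_\la^k1$. Hence, for a.e.\ $x$, the $p$-th moment of the measure $u^{-1}\sum_kQ_\la^k1(x)\,\delta_{k/u}$ tends to $p!$ for each $p\ge0$. These measures therefore converge weakly to $e^{-t}dt$. Since $Q_\la^k1(x)\in[0,1]$ decreases with $k$, it follows that
$$\sup_k|Q_\la^k1-e^{-k/u(\la)}|\to0\quad\text{a.e.}$$

Pass to the natural extension of $S$, and let $\F_0$ be the lift of $\mathcal B\cap\Omega$. Then
$$Q_\la^k1=\E\big(e^{-\la(\xi_{-1}+\dots+\xi_{-k})}\,\big|\,\F_0\big).$$
So $u$ is a conditional scale for the reversed process. Theorem \ref{TQ} applies to that process, and Lemma \ref{Lmove} transfers the result to the forward one:
\begin{equation}\label{fw}
\varliminf_{n\to\infty}H(\vp_n,\LL n)/n=1\quad\text{a.s.}
\end{equation}

It remains to invert \eqref{fw}. For $\tau\ge1$ we have $a_*(t)\le H(t,\tau)\le\tau a_*(t)$. The second inequality and \eqref{fw} give $\LL a_*(\vp_n)\ge(1-o(1))\LL n$, so $A(\vp_n)\ge(1-o(1))n$. Along a subsequence realizing \eqref{fw}, the first inequality gives $\LL a_*(\vp_n)\sim\LL n$, so $A(\vp_n)\sim n$ there. As $A$ increases, the function $N(t)=\#\{k\ge1:\vp_k\le t\}$ satisfies
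$$\varlimsup_{t\to\infty}N(t)/A(t)=\varlimsup_{n\to\infty}n/A(\vp_n)=1 .$$
On $\Omega$ we have $\sum_{k\le n}1_\Omega\circ T^k=1+N(n)\circ S^{-1}$, and $A(n+1)\sim A(n)$ by concavity of $a_*$. This proves the theorem for $F=1_\Omega$, first on $\Omega$ and then on $X$, since a.e.\ orbit enters $\Omega$. Hopf's ratio ergodic theorem extends it to all $F\in L^1_+(m)$. The last assertion follows from Karamata's theorem and Lemma \ref{Lastar}. \qed

\section{Examples}

The first example is a renewal chain of the kind used by Davydov [Dv]. The second superposes independent processes living on different scales, a method familiar from Bradley's counterexamples.

\subsection*{Proof of Theorem \ref{Tsharp}(a)}
Let $(X_n)$ be the stationary Markov chain on $\{0,1,\dots\}$ which moves from $i$ to $i+1$ with probability $(\frac{i+1}{i+2})^{2-\ga}$, and to $0$ otherwise. Its return time $R$ to $0$ has $P(R>i)=(i+1)^{\ga-2}$, so $\E R<\infty$. The first positive time $D$ at which $X_n=0$ satisfies
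$$P(D>n)=\sum_{i\ge n}P(R>i)/\E R\sim c_1n^{\ga-1}.$$
Let $(\eta_n)$ be i.i.d., $\mathbb N$-valued and independent of the chain, with $P(\eta_0>t)\sim1/\log t$. Put $\xi_n=\eta_n$ if $X_n=0$, and $\xi_n=1$ otherwise.

Run two copies of the chain from independent stationary starting points, using the same uniform variables. The probability of jumping to $0$ decreases with $i$, so the copies merge no later than the first time the higher one hits $0$. Hence $\beta(n)\le2P(D>n)$, and $\sum_{k\le n}\beta(k)=O(n^\ga)$.

The number of $k\ge1$ with $\vp_k\le n$ is at least $\min(D-1,n)$. It is at most $\min(D,n)$ plus the time from $D$ to the first visit to $0$ whose mark exceeds $n$. That time has mean at most $\E R/P(\eta_0>n)=O(\log n)$. So $a(n)\sim c_1n^\ga/\ga$.

Finally, $\vp_n$ contains about $n/\E R$ marks. With probability tending to $1$, one of them exceeds $n^{p+1}$. \qed

\subsection*{Proof of Theorem \ref{Tsharp}(b)}
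\emph{Construction.} Let $\nu(dx)=\frac{\ga}{\Gamma(1-\ga)}x^{-1-\ga}dx$, so that $\int(1-e^{-sx})\,d\nu=s^\ga$. Put $y=\ga2^{\ga-1}$ and $\iota=(1-\ga)2^\ga$, and choose $v$ with
$$1<v\iota<2(1-\kappa).$$
Let $K$ be large, with $K^{2\ga}>2$, and set
$$\ep=\int_0^{1/K}x\,d\nu+\nu(K,\infty),\qquad c=1-2^{\ga-1}+\ep .$$
Note that $\ep\to0$ as $K\to\infty$. For those $j\ge1$ with $cj^{-\kappa}\le\ep$, put
$$w_j=j^{-\kappa},\qquad x_j=K^{2j},\qquad t_j=x_j^\ga,\qquad\mathcal C_j=(x_j/K,Kx_j].$$
Let $\zeta^j$ be independent stationary Markov processes on $\{0,1\}$ in continuous time, which jump from $1$ to $0$ at rate $c/t_j$, and from $0$ to $1$ at rate $w_jc/t_j$.

Take an independent Poisson process on $\mathbb R\times(0,\infty)$ with intensity $dt\,\nu(dx)$. A point $(t,x)$ with $x\in\mathcal C_j$ and $\zeta^j_t=1$ is retained with probability $e^{-x/x_j}$. All other points are retained. Let $\xi_n$ be $1$ plus the integer part of the sum of the retained sizes $x$ with $t\in(n-1,n]$.

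\smallskip\noindent\emph{Mixing.} Fix $j$. Let $P_i$ be the law, given $\zeta^j_0=i$, of the retained points with $t>0$ and $x\in\mathcal C_j$. For $\sigma>0$ let $R_\sigma$ be the law of unthinned points on $(0,\sigma]$, followed by an independent sample from $P_0$. Let $R'_\sigma$ be the same law with thinning on $(0,\sigma]$. Then
$$P_1=\int_0^\infty R'_\sigma\,\tfrac c{t_j}e^{-c\sigma/t_j}d\sigma,\qquad P_0\ge e^{-\ep\sigma/t_j}R_\sigma .$$
The second moment formula for Poisson densities gives
$$\int\Big(\frac{dR'_\sigma}{dR_\sigma}\Big)^2dR_\sigma=\exp\Big(\sigma\int_{\mathcal C_j}(1-e^{-x/x_j})^2d\nu\Big)\le e^{(2-2^\ga)\sigma/t_j}.$$
By Minkowski's inequality, $\Delta=dP_1/dP_0$ satisfies
$$\|\Delta\|_{L^2(P_0)}\le\int_0^\infty ce^{-cs}e^{(2-2^\ga+\ep)s/2}ds=2c/\ep .$$

Let $\Pi$ be the conditional probability that $\zeta_0^j=1$ given these points, and let $\pi=\E\Pi=w_j/(1+w_j)$. Bayes' formula gives $\Pi\le w_j\Delta$, so
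$$\E\Pi^2=\E(\zeta^j_0\Pi)\le\pi w_j\|\Delta\|_{L^2(P_0)}^2.$$
The maximal correlation between $\zeta^j_0$ and the future points is $(\mathrm{Var}\,\Pi/\mathrm{Var}\,\zeta_0^j)^{1/2}$, which is therefore $O(\sqrt{w_j})$. By reversibility the same holds for the past points.

Maximal correlation is submultiplicative along the Markov chain formed by the points before $0$, then $\zeta^j_0$, then $\zeta^j_t$, then the points after $t$. So between its two ends it is $O(w_je^{-ct/t_j})$. For independent families the maximal correlation is the supremum of the individual ones (the Cs\'aki--Fischer theorem, see [Br, \S5]). Points with sizes outside all $\mathcal C_j$ contribute nothing to it. Hence
$$\rho(n+1)=O\big(\sup_jj^{-\kappa}e^{-cn/t_j}\big)=O\big((\log n)^{-\kappa}\big).$$

\smallskip\noindent\emph{The stable limit.} The total size $\Sigma_n$ deleted during $(0,n]$ satisfies
$$\E\min(1,\la\Sigma_n)\le n\sum_jw_j\int_{\mathcal C_j}\min(1,\la x)\,d\nu=n\cdot o(\la^\ga)\qquad(\la\downarrow0),$$
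because $w_j\to0$. So $f_n(sn^{-1/\ga})\to e^{-s^\ga}$, and $u(\la)\sim\la^{-\ga}$. By Theorem \ref{TSLT} and Karamata's theorem, $a(n)\sim n^\ga/\Gamma(1+\ga)$. By Lemma \ref{Lastar}, $a_*(t)\sim\ga^{-\ga}(1-\ga)^{\ga-1}t^\ga$.

\smallskip\noindent\emph{Failure of the LIL.} Put $T_j=\lceil v\log j\rceil$, $n_j=\lfloor T_jt_j\rfloor$ and $I_j=(n_j,2n_j]$. These windows are disjoint for large $j$. Let $A_j$ be the event that $\zeta^j=1$ throughout $I_j$ and that, when only the class $\mathcal C_j$ is thinned, the sizes in $I_j$ add up to at most $(y+2\ep)T_jx_j$. For large $j$ these events are independent.

Given that $\zeta^j=1$ on $I_j$, this sum divided by $x_j$ is distributed as the value, at time $n_j/t_j\le T_j$, of a subordinator which does not depend on $j$. Its Laplace exponent is at most
$$(1+s)^\ga-1+\ep(1+s)\le(2^\ga-1-y+\ep)+(y+\ep)s,$$
by concavity at $s=1$. So \eqref{Cramer} gives, for large $j$,
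$$P(A_j)\ge\tfrac12w_je^{-cT_j}e^{-(2^\ga-1-y+2\ep)T_j}=j^{-\kappa-v(\iota/2+3\ep)+o(1)}.$$
As $\kappa+v\iota/2<1$, these probabilities are not summable when $K$ is large. Hence a.s.\ infinitely many $A_j$ occur.

On $A_j$ we have $\xi(I_j)\le n_j+(y+2\ep)T_jx_j$, where $n_j=o(T_jx_j)$. Taking $\tau(n)=\LL n$, so that $\tau(n_j)\sim\log j$, we get
$$\Theta(I_j)\le\frac{(v(y+2\ep))^\ga}{v\,\ga^\ga(1-\ga)^{1-\ga}}+o(1).$$
As $\ep\to0$, the fraction tends to $(v\iota)^{\ga-1}<1$. So for large $K$, Lemma \ref{Lmove} gives $\theta<1$. By the identity in the proof of Corollary \ref{Cor}, the lower limit in \eqref{LILb} is smaller than $C_\ga$. \qed

\end{document}
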